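\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathbb{P}}
\newcommand{\QW}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\brv}{\mathcal{L}^{\infty}(\Omega,\mathcal{F})}
\newcommand{\cmu}[1]{\mathfrak{m}^u(#1\,|\,\mathcal{G})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

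\begin{document}

\title{On the Stability of Conditional Chisini Means\\ and Risk Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A strictly monotone, continuous functional has conditional Chisini means for all $\sigma$-algebras only if it obeys the Sure-Thing Principle, and it then represents a state-dependent expected utility. We prove that this rigidity is stable. On a nonatomic state space, a preference which obeys the principle up to a monetary tolerance $\eps$ lies within $7\eps$ of an expected utility, simultaneously on all events. The constant is universal: no reference probability, convexity, law invariance or modulus of continuity is assumed. With three states no such bound exists. We deduce that approximate conditional Chisini means are always close to exact ones. For continuous monetary Risk Measures, time consistency up to $\eps$ forces distance at most $4\eps$ from an entropic Risk Measure, and weak time consistency up to $\eps$ forces distance at most $2\eps$ from a state-dependent shortfall Risk Measure.
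\end{abstract}

\parindent=0em
\section{Introduction}

Chisini \cite{Ch29} proposed to define a \textit{mean} through the quantity it is meant to preserve: given an increasing functional $T$, the mean of $f$ is the constant $\mathfrak m$ with $T(\mathfrak m)=T(f)$. Doldi and Maggis \cite{DM22} gave a conditional form to this idea.

\begin{definition}\label{def:exact}
Let $T$ be a real functional on the bounded random variables of a measurable space $(\Omega,\Fcal)$, and let $\Gcal\subseteq\Fcal$ be a $\sigma$-algebra. A conditional Chisini mean of $f$ is a bounded $\Gcal$-measurable $g$ such that
\[T(g\ind_A)=T(f\ind_A)\quad\forall A\in\Gcal .\]
\end{definition}

They solved this system under a form of Savage's Sure-Thing Principle \cite{Sa54}, using the additive representations of Debreu \cite{De60} and of Wakker and Zank \cite{WZ99}. Berton, Doldi and Maggis \cite{BDM24} then showed that little else is possible. If $T$ is strictly monotone and pointwise continuous, and there are three disjoint non-null events, conditional means exist for all $\Gcal$ exactly when $T$ ranks random variables as a state-dependent expected utility $\int u(\omega,f(\omega))\,d\PW$ does.

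\medskip

This theorem concerns exact identities, and most functionals in use do not satisfy them. We ask whether the rigidity is an accident of exactness. If an error of $\eps$ units of money is tolerated, does a substantially larger class of models become available? The classical proofs do not exclude this. They build a utility scale from long chains of indifferences, and an error would be paid at every link. In fact, on three states an arbitrarily small tolerance admits preferences at infinite distance from every expected utility (Example \ref{ex:atoms}).

Our main result, Theorem \ref{thm:main}, says that on a nonatomic space the answer is negative. The size of the worst violation of the Sure-Thing Principle and the distance from expected utility agree up to universal constants. Theorem \ref{thm:chisini} is the corresponding statement for conditional Chisini means. As in \cite{DM22}, no probability is given in advance: it is part of the conclusion.

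\medskip

In the theory of Risk Measures the closest results are again exact. Kupper and Schachermayer \cite{KS09} proved that law invariance and time consistency leave only the entropic family, a dynamic counterpart of the Nagumo--de Finetti--Kolmogorov Theorem. Cohen \cite{Co10} classified the coherent Risk Measures which are time consistent for all filtrations, and \cite{BDM24} covers the strictly monotone continuous case without coherence. Weber \cite{We06} related weak time consistency to shortfall risk under law invariance, and Grant, Kajii and Polak \cite{GKP00} obtained an implicit additive representation from a weak Sure-Thing Principle. In Section \ref{sec:RM} we prove stable versions of the entropic and of the shortfall characterization, without law invariance or convexity. Unlike \cite{KS09,We06}, we condition on all finite $\sigma$-algebras and not along a single filtration.

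The closest work on approximate axioms is by Chambers and Echenique \cite{CE25}. They relax the independence axiom for lotteries on finitely many prizes, with bounds that grow with the number of prizes, and for Anscombe--Aumann acts, where the stability theory of Cauchy's equation applies. Both settings come with a mixture operation. Here there is none, and the utility scale has to be found. For different notions of approximation see \cite{BS94,EIS23}. In functional analysis, the nearest relatives of our theorem are the Kalton--Roberts Theorem on nearly additive set functions \cite{KR83} and the isomorphic characterizations of $L^p$ and $c_0$ by Zippin and Tzafriri \cite{Zi66,Tz71}.

\medskip

The proof starts from the cancellation conditions of Kraft, Pratt and Seidenberg \cite{KPS59} and Scott \cite{Sc64}. If no additive utility fits, then finitely many strict comparisons cancel each other. We place each of them on its own small copy of the state space and paste the copies together. The tolerance is then spent only twice, however many comparisons are involved. The difficulty is to make the copies faithful and interchangeable for a functional that is not additive. We achieve this with a Borsuk--Ulam type theorem, used as in Alon's splitting of necklaces \cite{Al87}, together with an Euler circuit.

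\section{Notations and preliminaries}\label{sec:prel}

We denote by $\brv$ the space of bounded measurable functions, which we call \textit{acts}. Real numbers are identified with constant acts. Partitions are finite and measurable. For a closed interval $I\subseteq\R$, bounded or not, we put $I_r=I+[-r,r]$.

We fix a $\sigma$-ideal $\Ncal\subseteq\Fcal$ of \textit{null} events with $\Omega\notin\Ncal$. The abbreviation a.e.\ means outside a null event, and $A_n\to A$ means $\ind_{A_n}\to\ind_A$ a.e. The following assumption is in force everywhere except in Example \ref{ex:atoms}.

\begin{assumption}[Nonatomicity]\label{ass:NA}
There is a measurable $\theta:\Omega\to[0,1)$ such that $\{\theta=t\}\in\Ncal$ for every $t$.
\end{assumption}

When $\Ncal$ is the class of null sets of a probability, this says that the probability is atomless. In general it implies that every non-null $A$ splits into two non-null events $A\cap\{\theta<t\}$ and $A\cap\{\theta\geq t\}$: take $t$ slightly larger than $\sup\{s\mid A\cap\{\theta<s\}\in\Ncal\}$.

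\begin{definition}
A conditional system is a family of functionals $T_A:\brv\to\R$, $A\in\Fcal$, with $T_\emptyset=0$ and the following properties.
\begin{description}
\item[(Mo)] If $f\leq g$ on $A$, then $T_A(f)\leq T_A(g)$. If $A\notin\Ncal$ and $c>0$, then $T_A(f)<T_A(f+c)$.
\item[(PC)] If $A_n\to A$ and $(f_n)$ is uniformly bounded with $f_n\to f$ a.e., then $T_{A_n}(f_n)\to T_A(f)$.
\end{description}
We write $f\succsim_Ag$ for $T_A(f)\geq T_A(g)$, and $f\succ_Ag$ for $T_A(f)>T_A(g)$.
\end{definition}

By (PC), changing $A$ or $f$ on a null event does not change $T_A(f)$. In particular $T_A=0$ for null $A$.

The basic example is $T_A(f)=T(f\ind_A)$, as in Definition \ref{def:exact}. Here $T$ is pointwise continuous with $T(0)=0$, the ideal $\Ncal$ consists of the events on which the values of an act never affect $T$, and $f\leq g$ implies $T(f)\leq T(g)$, strictly if $\{f<g\}\notin\Ncal$. A second example is given in Section \ref{sec:RM}, and the following is a third.

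\begin{definition}
An expected utility is a family
\[U_A(f)=\int_A u(\omega,f(\omega))\,d\PW(\omega),\qquad A\in\Fcal,\]
where $\PW$ is a probability whose null sets are exactly $\Ncal$, and $u$ is jointly measurable, continuous and strictly increasing in the second variable, with $u(\cdot,0)=0$ and $u(\cdot,x)$ integrable for every $x$.
\end{definition}

For every $\sigma$-algebra $\Gcal\subseteq\Fcal$ and every act $f$ there is a bounded $\Gcal$-measurable $g$, unique a.e., with $U_A(g)=U_A(f)$ for all $A\in\Gcal$; see \cite[Theorem 3.2]{DM22} or \cite[Theorem 8]{BDM24}. We denote it by $\cmu{f}$.

\begin{definition}
Let $\eps\geq0$ and let $(T_A)$ be a conditional system.
\begin{description}
\item[($\eps$-ST)] The system satisfies the Sure-Thing Principle up to $\eps$ on the interval $I$ if, for all acts $f,g$ with values in $I$ and every partition $A_1,\dots,A_n$ of an event $A$,
\[f\succsim_{A_i}g\ \ \forall i\quad\Longrightarrow\quad f+\eps\succsim_Ag-\eps .\]
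\item[($\eps$-CM)] A bounded $\Gcal$-measurable $g$ is an $\eps$-conditional Chisini mean of $f$ given $\Gcal$ if
\[f+\eps\succsim_Ag-\eps\quad\text{and}\quad g+\eps\succsim_Af-\eps\qquad\forall A\in\Gcal .\]
\end{description}
\end{definition}

For $\eps=0$ the second notion is that of Definition \ref{def:exact}. If ($\eps$-ST) holds on $\R$, then $\eps$-conditional Chisini means exist for every finite $\Gcal$: on each atom, choose a constant indifferent to $f$.

\begin{remark}\label{rem:QL}
For $T_A(f)=T(f\ind_A)$, property ($\eps$-ST) on $\R$ follows from a condition on one event at a time, which for $\eps=0$ is Savage's postulate P2. Suppose that $T(f\ind_A+h\ind_{A^c})\geq T(g\ind_A+h\ind_{A^c})$ for some $h$ implies
\[T\big((f+\eps)\ind_A+h'\ind_{A^c}\big)\geq T\big((g-\eps)\ind_A+h'\ind_{A^c}\big)\quad\text{for all }h'.\]
Replacing $g-\eps$ by $f+\eps$ on one block after another gives ($\eps$-ST).
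\end{remark}

\section{Statement of the main results}\label{sec:main}

\begin{theorem}[Stability of the Sure-Thing Principle]\label{thm:main}
Let $(T_A)$ be a conditional system, $I$ a closed interval and $\eps>0$. If ($\eps$-ST) holds on $I_{7\eps}$, then there is an expected utility $U$ such that, for all $A\in\Fcal$ and all acts $f,g$ with values in $I$,
\begin{equation}\label{eq:close}
f\succsim_Ag\quad\Longrightarrow\quad U_A(f+7\eps)\geq U_A(g-7\eps).
\end{equation}
If $I=\R$, we also have
\begin{equation}\label{eq:close2}
U_A(f)\geq U_A(g)\quad\Longrightarrow\quad f+7\eps\succsim_Ag-7\eps .
\end{equation}
\textbf{Conversely:} if $\eta>0$ and some expected utility satisfies \eqref{eq:close}, with $\eta$ in place of $7\eps$, for all acts with values in $I_{3\eta}$, then ($2\eta$-ST) holds on $I$.
\end{theorem}

Let $I=\R$ and regard a preference as a set of pairs of acts. Then \eqref{eq:close} and \eqref{eq:close2} say that, on every event, the preferences of $T$ and of $U$ are at Hausdorff distance at most $7\eps$ in the sup norm. By the converse, the linear dependence on $\eps$ is optimal. We have not tried to optimize the constants.

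\begin{theorem}[Stability of conditional Chisini means]\label{thm:chisini}
Let $(T_A)$ be a conditional system and $\eps>0$. Suppose that every act has an $\eps$-conditional Chisini mean given every finite $\sigma$-algebra. Then there is an expected utility $U$ such that, for \textbf{every} $\sigma$-algebra $\Gcal\subseteq\Fcal$ and every act $f$:
\begin{enumerate}[(i)]
\item $\cmu{f}$ is a $44\eps$-conditional Chisini mean of $f$ for the system $(T_A)$;
\item every $\eps$-conditional Chisini mean $g$ of $f$ given $\Gcal$ satisfies, a.e.,
\[\cmu{f-43\eps}-43\eps\;\leq\; g\;\leq\;\cmu{f+43\eps}+43\eps .\]
\end{enumerate}
\end{theorem}

So approximate conditioning on finite $\sigma$-algebras extends to all $\sigma$-algebras, and it can be carried out by one family of operators which satisfies the tower property exactly.

\begin{remark}
The tolerance $\eps$ need not be small. Any finite tolerance already produces a probability with null sets $\Ncal$. Monotonicity and pointwise continuity alone do not, by Talagrand's solution of Maharam's problem \cite{Ta08}. In Appendix \ref{app:examples} we show that Theorem \ref{thm:main} fails without Assumption \ref{ass:NA}, and also fails if ($\eps$-ST) is required only for partitions into two blocks.
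\end{remark}

\section{Stability of conditional Risk Measures}\label{sec:RM}

In this section $(\Omega,\Fcal,\PW)$ is an atomless probability space, $\Ncal$ is its class of null sets and $L^\infty=L^\infty(\Omega,\Fcal,\PW)$.

\begin{definition}
A continuous monetary family consists of maps $\rho_A:L^\infty\to\R$, one for each non-null event $A$, such that:
\begin{enumerate}[(i)]
\item $X\leq Y$ a.s.\ on $A$ implies $\rho_A(X)\geq\rho_A(Y)$;
\item $\rho_A(0)=0$ and $\rho_A(X+c)=\rho_A(X)-c$ for $c\in\R$;
\item $\rho_{A_n}(X_n)\to\rho_A(X)$ whenever $A_n\to A$, $\PW(A)>0$, and $(X_n)$ is bounded with $X_n\to X$ a.s.
\end{enumerate}
For a finite $\sigma$-algebra $\Gcal$ we set $\rho_\Gcal(X)=\sum_B\rho_B(X)\ind_B$, where $B$ runs over the non-null atoms of $\Gcal$. The family is $\eps$-time consistent if, for all finite $\Hcal\subseteq\Gcal$ and all $X$,
\[\big\|\rho_\Hcal(X)-\rho_\Hcal(-\rho_\Gcal(X))\big\|_\infty\leq\eps .\]
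It is weakly $\eps$-time consistent if, for all finite $\Hcal\subseteq\Gcal$ and all $X$,
\[\rho_\Gcal(X)\leq0\ \Rightarrow\ \rho_\Hcal(X)\leq\eps,\qquad \rho_\Gcal(X)\geq0\ \Rightarrow\ \rho_\Hcal(X)\geq-\eps .\]
\end{definition}

For $\gamma\in\R$ and a probability $\QW\sim\PW$, the \textit{entropic} family is
\[e^{\gamma,\QW}_A(X)=\frac1\gamma\log\E_\QW\big[e^{-\gamma X}\,\big|\,A\big],\qquad e^{0,\QW}_A(X)=\E_\QW[-X\,|\,A].\]

\begin{theorem}\label{thm:entropic}
Let $\eps\geq0$. If a continuous monetary family is $\eps$-time consistent, then there are $\gamma\in\R$ and $\QW\sim\PW$ such that
\[\big|\rho_A(X)-e^{\gamma,\QW}_A(X)\big|\leq4\eps\quad\text{for all } X\in L^\infty\text{ and all non-null }A .\]
If $\rho_\Omega$ is law invariant, then also $|\rho_\Omega-e^{\gamma,\PW}_\Omega|\leq4\eps$.

\textbf{Conversely:} a family within $\eta$ of an entropic family is $3\eta$-time consistent.
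\end{theorem}

Let $\psi:\Omega\times\R\to\R$ be jointly measurable and nondecreasing in the second variable. Assume that each $\psi(\cdot,x)$ is integrable and that $\psi(\cdot,-R)<0<\psi(\cdot,R)$ a.s.\ for some $R>0$. The associated \textit{shortfall} family is
\[s^\psi_A(X)=\inf\big\{c\in\R\;\big|\;\E_\PW[\psi(\cdot,X+c)\ind_A]\geq0\big\}.\]

\begin{theorem}\label{thm:shortfall}
Let $\eps\geq0$. If a continuous monetary family is weakly $\eps$-time consistent, then there is a shortfall family such that
\[\big|\rho_A(X)-s^\psi_A(X)\big|\leq2\eps\quad\text{for all } X\in L^\infty\text{ and all non-null }A .\]
\textbf{Conversely:} a family within $\eta$ of a shortfall family is weakly $2\eta$-time consistent.
\end{theorem}

For $\eps=0$, Theorem \ref{thm:shortfall} is an exact characterization of weak time consistency without law invariance. The proofs of both theorems are in Appendix \ref{app:RM}.

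\section{Proofs of Section \ref{sec:main}}

Both theorems follow from one representation result, which we prove in two settings at once. In the \textit{full} setting, every pair of acts is \textit{admissible} on every event. In the \textit{restricted} setting, $(f,g)$ is admissible on $A$ when at least one of $f,g$ is constant on $A$. In both settings admissibility is preserved by adding constants, by exchanging $f$ and $g$, and by passing to a subset of $A$.

\begin{assumption}\label{ass:main}
$(T_A)$ is a conditional system and $\eps\geq0$. $J$ and $K$ are closed intervals, $J$ has length greater than $8\eps$, and $J_\eps$ lies in the interior of $K$. The implication in ($\eps$-ST) holds for all $f,g$ with values in $K$ which are admissible on each block $A_i$.
\end{assumption}

\subsection{A representation result}

\begin{theorem}\label{thm:repr}
Let $\eps>0$ and let Assumption \ref{ass:main} hold with $J=I_{5\eps}$ and $K=I_{7\eps}$. Then there is an expected utility satisfying \eqref{eq:close} for all $f,g$ with values in $I$ which are admissible on $A$. If $I=\R$, it satisfies \eqref{eq:close2} for the same pairs.
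\end{theorem}

\subsubsection{Symmetric partitions}

For a prime $p$ let $\Gamma=\Z_p\times\Z_p$. A \textit{labelling} is a measurable map $\xi:\Omega\to\Gamma$.

\begin{lemma}\label{lem:sym}
Let $\Phi$ map labellings to $\R^d$, and suppose that $\Phi(\xi_n)\to\Phi(\xi)$ whenever $\xi_n\to\xi$ a.e. Then there is a labelling $\xi$ with $\Phi(\xi+\gamma)=\Phi(\xi)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume $d\geq2$. Let $N=d(p^2-1)$. To a point $s=t_0\gamma_0\oplus\dots\oplus t_N\gamma_N$ of the join $\Gamma^{*(N+1)}$ (see Appendix \ref{app:BU}) we associate the labelling
\[\xi_s=\gamma_k\quad\text{on}\quad\{t_0+\dots+t_{k-1}\leq\theta<t_0+\dots+t_k\},\qquad k=0,\dots,N.\]
If $s_n\to s$, then $\xi_{s_n}\to\xi_s$ outside finitely many level sets of $\theta$, hence a.e. Moreover $\xi_{s+\delta}=\xi_s+\delta$ for $\delta\in\Gamma$. So Theorem \ref{thm:BU} applies to $\Psi(s)=(\Phi(\xi_s-\gamma))_{\gamma\in\Gamma}$ and gives the claim.
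\end{proof}

\begin{notation}\label{not:copies}
Let $E_1,\dots,E_n$ be disjoint events and let $\Lambda$ be a finite set. For each $i$ let $\Lambda_i\subseteq\Lambda$ and let $\lambda_i:\Lambda_i\to\Gamma$ be injective. For $l\in\Lambda$ and a labelling $\xi$ we put
\[B_l(\xi)=\bigcup_{i:\,l\in\Lambda_i}E_i\cap\{\xi=\lambda_i(l)\}.\]
These events depend continuously on $\xi$. For fixed $\xi$ they are pairwise disjoint. For fixed $l$ and $\xi$, the events $B_l(\xi+\gamma)$, $\gamma\in\Gamma$, form a partition of $\bigcup_{i:\,l\in\Lambda_i}E_i$.
\end{notation}

\subsubsection{Finitely many comparisons}

\begin{definition}
A scale on $J$ is a map $(A,x)\mapsto V_A(x)$ from $\Fcal\times J$ to $\R$ which is finitely additive in $A$ and nondecreasing in $x$. We write
\[V_A[x,y]=V_A(y)-V_A(x),\qquad V_A(f)=\sum_xV_{A\cap\{f=x\}}(x)\ \text{ for simple }f.\]
A constraint is an inequality $L(V)\geq0$, where $L$ is a finite linear combination of values $V_A(x)$. The numbers $x$ which occur in $L$ are its outcomes.
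\end{definition}

Under Assumption \ref{ass:main}, a \textit{comparison} is a triple $(A,f,g)$ where $f,g$ are simple, take values in $J$, are admissible on $A$, and satisfy
\begin{equation}\label{eq:comp}
f-2\eps\succ_Ag+2\eps .
\end{equation}
To it we attach the constraint $V_A(f)\geq V_A(g)$. The next result is the heart of the paper.

\begin{proposition}\label{prop:finite}
Let Assumption \ref{ass:main} hold and let $a<b$ be in $J$. For any comparisons $(A_r,f_r,g_r)$, $r=1,\dots,R$, with values in $[a,b]$, there is a scale which satisfies their constraints and has $V_\Omega[a,b]=1$.
\end{proposition}

\begin{proof}
Let the grid $a=z_0<\dots<z_M=b$ contain all values of the $f_r$ and $g_r$. Let $E_1,\dots,E_n$ be the non-null atoms of the algebra generated by the $A_r,f_r,g_r$. They cover $\Omega$ up to a null event. Pick $\omega_i\in E_i$.

\medskip
\textit{Step 1: the alternative.} For $1\leq i\leq n$ and $0\leq k<M$ put
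\[a^r_{ik}=\ind_{A_r}(\omega_i)\big(\ind_{\{f_r(\omega_i)>z_k\}}-\ind_{\{g_r(\omega_i)>z_k\}}\big).\]
Weights $w_{ik}\geq0$ with sum $1$ define a scale $V_A(x)=\sum_{i,k}w_{ik}\ind_A(\omega_i)\ind_{\{x>z_k\}}$. It has $V_\Omega[a,b]=1$, and the $r$-th constraint reads $\sum_{i,k}w_{ik}a^r_{ik}\geq0$.

Suppose that no weights satisfy all the constraints. By Lemma \ref{lem:farkas} there are integers $N_r\geq0$ with
\begin{equation}\label{eq:dual}
\sum_rN_ra^r_{ik}\leq-1\qquad\text{for all }i,k.
\end{equation}
We derive a contradiction from \eqref{eq:dual}.

\medskip
\textit{Step 2: arranging the comparisons in cycles.} Choose a prime $p>R\sum_rN_r$. Let $\Lambda$ consist of $pN_r$ copies of the $r$-th comparison, for each $r$. We write $A_l,f_l,g_l,a^l_{ik}$ for the data of the copy $l$. Let
\[\Lambda_i=\{l\in\Lambda\mid E_i\subseteq A_l\},\qquad n_i=\sum_{r:\,E_i\subseteq A_r}N_r .\]
Then $|\Lambda_i|=pn_i$, and $1\leq n_i<p/R$ by \eqref{eq:dual} and the choice of $p$.

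Fix $i$. List $\Lambda_i$ so that copies of the same comparison are consecutive, and deal the list in turn into $n_i$ hands. Each hand $H$ has $p$ elements. If $E_i\subseteq A_r$, the number of copies of the $r$-th comparison in $H$ differs from $pN_r/n_i$ by less than $1$. Hence
\[\sum_{l\in H}a^l_{ik}\leq-\frac p{n_i}+R<0\qquad\text{for all }k.\]
By Lemma \ref{lem:euler}, each hand can be arranged in a single cycle $l\mapsto l^+$ such that $f_l(\omega_i)\leq g_{l^+}(\omega_i)$.

Put $e=(1,0)\in\Gamma$. Define $\lambda_i:\Lambda_i\to\Gamma$ by mapping the $j$-th hand bijectively onto $\Z_p\times\{j\}$, in such a way that $\lambda_i(l^+)=\lambda_i(l)+e$. This map is injective because $n_i<p$.

\medskip
\textit{Step 3: pasting.} With Notation \ref{not:copies}, let $D(\xi)=\bigcup_lB_l(\xi)$. Let $F(\xi)$ and $G(\xi)$ be the acts equal to $f_l$ and $g_l$, respectively, on $B_l(\xi)$, and equal to $a$ outside $D(\xi)$. We claim that
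\begin{equation}\label{eq:shift}
D(\xi+e)=D(\xi),\qquad F(\xi)\leq G(\xi+e)\ \text{ on }D(\xi).
\end{equation}
The equality holds because the range of each $\lambda_i$ is invariant under adding $e$. For the inequality, on $E_i\cap\{\xi=\lambda_i(l)\}$ we have $\xi+e=\lambda_i(l^+)$, so the two acts take the values $f_l(\omega_i)\leq g_{l^+}(\omega_i)$.

Put $\phi_l(B)=T_B(f_l-\eps)-T_B(g_l+\eps)$. By (PC), Lemma \ref{lem:sym} applies to
\[\Phi(\xi)=\Big(T_{D(\xi)}(G(\xi)),\ \big(\phi_l(B_l(\xi))\big)_{l\in\Lambda}\Big).\]
Fix the labelling $\xi$ that it provides, and write $B_l,D,F,G$ for the corresponding objects. By \eqref{eq:shift}, (Mo) and the invariance of the first component of $\Phi$,
\begin{equation}\label{eq:FleG}
T_D(F)\leq T_{D(\xi+e)}(G(\xi+e))=T_D(G).
\end{equation}

\textit{Step 4: each comparison survives on its copy.} We claim that $\phi_l(B_l)>0$ for every $l$. Otherwise the invariance of $\Phi$ gives $g_l+\eps\succsim_Bf_l-\eps$ for each of the events $B=B_l(\xi+\gamma)$, $\gamma\in\Gamma$. These partition $A_l$ up to a null event. Assumption \ref{ass:main} then gives $g_l+2\eps\succsim_{A_l}f_l-2\eps$, contrary to \eqref{eq:comp}.

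In particular $B_l$, and hence $D$, is non-null. By (PC) there is a small $\kappa>0$ such that $F-\eps-\kappa$ has values in $K$ and
\[F-\eps-\kappa\succsim_{B_l}G+\eps\qquad\text{for all }l .\]
A second use of Assumption \ref{ass:main} gives $F-\kappa\succsim_DG$. By (Mo) we get $T_D(F)>T_D(G)$, which contradicts \eqref{eq:FleG}.
\end{proof}

\subsubsection{Passing to the limit}

We state this step for an arbitrary family $\Ccal$ of constraints on scales on $J$, because it is needed again in Appendix \ref{app:RM}.

\begin{definition}
An interval $[x,y]\subseteq J$ is decisive for $\Ccal$ if the following holds. Let $[x,y]\subseteq[a,b]\subseteq J$, let $A\notin\Ncal$, and let $D_n\subseteq A^c$ with $D_n\to\emptyset$. Then, for all large $n$, the inequality
\begin{equation}\label{eq:K}
V_{D_n}[a,b]\leq V_A[x,y]
\end{equation}
is the sum of two constraints of $\Ccal$ with outcomes in $[a,b]$.
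\end{definition}

\begin{lemma}\label{lem:limit}
Let $[x_0,y_0]$ be decisive for $\Ccal$. Call a scale centred if $V_A(x_0)\leq0\leq V_A(y_0)$ for all $A$. Suppose that, whenever $[x_0,y_0]\subseteq[a,b]\subseteq J$, every finite subfamily of $\Ccal$ with outcomes in $[a,b]$ is satisfied by a centred scale with $V_\Omega[a,b]>0$.

Let $\Vcal$ be the set of centred scales which satisfy $\Ccal$ and have $V_\Omega[x_0,y_0]=1$. Then:
\begin{enumerate}[(i)]
\item $\Vcal$ is a nonempty, convex, compact subset of $\R^{\Fcal\times J}$;
\item if $V\in\Vcal$, $A\notin\Ncal$ and $[x,y]$ is decisive, then $V_A[x,y]>0$;
\item if $V\in\Vcal$ and $x\in J$, then $A\mapsto V_A(x)$ is a countably additive signed measure which vanishes on $\Ncal$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\notin\Ncal$, and let $[x,y]\subseteq[a,b]\subseteq J$ with $[x,y]$ decisive. We first show that there is an integer $m$ for which
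\begin{equation}\label{eq:harnack}
V_\Omega[a,b]\leq m\,V_A[x,y]
\end{equation}
follows from finitely many constraints of $\Ccal$ with outcomes in $[a,b]$.

Let $A'\notin\Ncal$. For all large $m$, inequality \eqref{eq:K} with $A'$ in place of $A$ is a sum of two such constraints for each of the events
\[\{j/m\leq\theta<(j+1)/m\}\setminus A',\qquad 0\leq j<m .\]
Indeed, otherwise we could choose exceptional events $D_n$ with $m_n\to\infty$ and $j_n/m_n\to t$. Then $D_n\to\emptyset$, because $\{\theta=t\}$ is null, and this contradicts decisiveness. Summing over $j$ gives $V_{\Omega\setminus A'}[a,b]\leq mV_{A'}[x,y]$. Now split $A$ into non-null events $A'$ and $A''$, and add the two resulting inequalities for a common $m$. Since $\Omega=(\Omega\setminus A')\cup(\Omega\setminus A'')$, we obtain \eqref{eq:harnack}.

\medskip
Item (ii) follows from \eqref{eq:harnack} by choosing $[a,b]$ to contain $[x_0,y_0]$ as well.

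For item (i), note that a centred scale satisfies
\begin{equation}\label{eq:bound}
|V_A(x)|\leq V_A[a,b]\leq V_\Omega[a,b]\quad\text{if }x\in[a,b]\text{ and }[x_0,y_0]\subseteq[a,b].
\end{equation}
By \eqref{eq:harnack} with $A=\Omega$, the closed convex set $\Vcal$ is pointwise bounded, hence compact.

Given a finite $\Ccal_0\subseteq\Ccal$, choose $[a,b]$ containing its outcomes and $[x_0,y_0]$. Enlarge $\Ccal_0$ by the constraints which imply $V_\Omega[a,b]\leq mV_\Omega[x_0,y_0]$. The scale provided by the hypothesis then has $V_\Omega[x_0,y_0]>0$, and we normalize this number to $1$. In this way we obtain a net of scales indexed by the finite subsets of $\Ccal$. By \eqref{eq:harnack} and \eqref{eq:bound}, it is eventually bounded at each $(A,x)$. Its pointwise limit along an ultrafilter containing the tails of the index set belongs to $\Vcal$.

For item (iii), let $[x_0,y_0]\subseteq[a,b]$, put $\mu(A)=V_A[a,b]$, and let $D_n\to\emptyset$. Partition $\Omega$ into $k$ non-null events. One of them, say $A$, has $\mu(A)\leq\mu(\Omega)/k$. By \eqref{eq:K}, for large $n$,
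\[\mu(D_n)\leq\mu(D_n\setminus A)+\mu(A)\leq V_A[x_0,y_0]+\mu(A)\leq2\mu(\Omega)/k .\]
Hence $\mu(D_n)\to0$. This applies to sequences decreasing to $\emptyset$, and to constant sequences of null events. Together with \eqref{eq:bound} it proves (iii).
\end{proof}

\begin{lemma}\label{lem:applies}
Let Assumption \ref{ass:main} hold, and let $\Ccal$ consist of the constraints of all comparisons. Then every $[x,y]\subseteq J$ with $y-x>8\eps$ is decisive, and Lemma \ref{lem:limit} applies with any such interval as $[x_0,y_0]$.
\end{lemma}

\begin{proof}
Let $c=(x+y)/2$, so that $y-2\eps\succ_Ac+2\eps$ and $c-2\eps\succ_Ax+2\eps$ for non-null $A$. Since $A\cup D_n\to A$, property (PC) shows that, for large $n$,
\[\big(A\cup D_n,\ y\ind_A+a\ind_{A^c},\ c\big)\quad\text{and}\quad\big(A\cup D_n,\ c,\ x\ind_A+b\ind_{A^c}\big)\]
are comparisons, in both settings. The sum of their constraints is \eqref{eq:K}. The remaining hypothesis of Lemma \ref{lem:limit} is Proposition \ref{prop:finite}: subtracting $V_A(x_0)$ centres a scale without affecting the constraints.
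\end{proof}

\subsubsection{Proof of Theorem \ref{thm:repr}}

Take $V\in\Vcal$ as in Lemma \ref{lem:applies}. By Lemma \ref{lem:limit}, $\PW(A)=V_A[x_0,y_0]$ is a probability whose null sets are exactly $\Ncal$. Extend $V$ to $\R$ by $V_A(x)=V_A(x^*)+(x-x^*)\PW(A)$, where $x^*$ is the point of $J$ nearest to $x$. Then
\begin{equation}\label{eq:pos}
V_A[x,y]>0\qquad\text{whenever }A\notin\Ncal\text{ and }y-x>8\eps .
\end{equation}
Let $v$ be the density given by Lemma \ref{lem:density}. Fix $h$ with $4\eps<h<\frac92\eps$ and put
\[\widetilde u(\omega,x)=\frac1{2h}\int_{-h}^hv(\omega,x+s)\,ds .\]
This function is jointly measurable and continuous in $x$. It lies between $v(\omega,x-h)$ and $v(\omega,x+h)$, so for all $A$ and $x$
\begin{equation}\label{eq:sandwich}
\int_A\widetilde u\big(\cdot,x-\tfrac92\eps\big)\,d\PW\leq V_A(x)\leq\int_A\widetilde u\big(\cdot,x+\tfrac92\eps\big)\,d\PW .
\end{equation}

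By \eqref{eq:pos} and Lemma \ref{lem:density}, outside one null event we have $v(\omega,r)<v(\omega,r')$ for all rationals with $r'-r>8\eps$. For such $\omega$ it follows that $v(\omega,s-h)<v(\omega,s+h)$ for every $s$. Therefore, for $x<y$,
\[\widetilde u(\omega,y)-\widetilde u(\omega,x)=\frac1{2h}\int_x^y\big(v(\omega,s+h)-v(\omega,s-h)\big)\,ds>0 .\]
Set $u(\omega,x)=\widetilde u(\omega,x)-\widetilde u(\omega,0)$ for these $\omega$, and $u(\omega,x)=x$ on the exceptional event. This defines an expected utility $U$.

\medskip
Let $f,g$ have values in $I$ and be admissible on $A$, with $f\succsim_Ag$. We may assume $A\notin\Ncal$. If $f$ and $g$ are simple, then $(A,f+\frac52\eps,g-\frac52\eps)$ is a comparison by (Mo). So $V_A(f+\frac52\eps)\geq V_A(g-\frac52\eps)$, and \eqref{eq:sandwich} gives \eqref{eq:close}. In general, apply this to
\[f_n=\min\{\lceil nf\rceil/n,\ \sup f\}\geq f,\qquad g_n=\max\{\lfloor ng\rfloor/n,\ \inf g\}\leq g,\]
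which are simple and admissible on $A$, and let $n\to\infty$.

Finally let $I=\R$, and suppose that \eqref{eq:close2} fails for an admissible pair. Then $A\notin\Ncal$, and by (PC) we have $g-7\eps-\kappa\succsim_Af+7\eps$ for some $\kappa>0$. By \eqref{eq:close}, $U_A(g-\kappa)\geq U_A(f)\geq U_A(g)$, which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The direct statement is Theorem \ref{thm:repr} in the full setting.

For the converse, let $f,g$ have values in $I$ and let $f\succsim_{A_i}g$ for all $i$. Summing over the blocks gives $U_A(f+\eta)\geq U_A(g-\eta)$. Suppose that $g-2\eta\succ_Af+2\eta$. Then $A\notin\Ncal$, and $g-2\eta-\kappa\succsim_Af+2\eta$ for some $\kappa\in(0,\eta)$. These two acts have values in $I_{3\eta}$, so
\[U_A(g-\eta-\kappa)\geq U_A(f+\eta)\geq U_A(g-\eta),\]
which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:chisini}}

Let $A_1,\dots,A_n$ be a partition of $A$, and let $h$ be constant on each block. We claim that
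\begin{align}
f\succsim_{A_i}h\ \ \forall i&\quad\Longrightarrow\quad f+2\eps\succsim_Ah-2\eps,\label{eq:W1}\\
h\succsim_{A_i}f\ \ \forall i&\quad\Longrightarrow\quad h+2\eps\succsim_Af-2\eps.\label{eq:W2}
\end{align}
For \eqref{eq:W1}, let $g$ be an $\eps$-conditional Chisini mean of $f+\eps$ given $\sigma(A_1,\dots,A_n)$. On each block $g+\eps\succsim_{A_i}f\succsim_{A_i}h$, so $g+\eps\geq h$ on the non-null blocks. Hence $f+2\eps\succsim_Ag-\eps\succsim_Ah-2\eps$. The proof of \eqref{eq:W2} is symmetric, using a mean of $f-\eps$.

\medskip
Now let $f\succsim_{A_i}g$ for all $i$, and assume that on each block one of $f,g$ is constant. Let $A'$ be the union of the blocks on which $g$ is constant, and let $A''=A\setminus A'$. The act $k=(g-2\eps)\ind_{A'}+(f+2\eps)\ind_{A''}$ is constant on each block, and for all $i$
\[f+4\eps\ind_{A''}\succsim_{A_i}k+2\eps,\qquad k-2\eps\succsim_{A_i}g-4\eps\ind_{A'} .\]
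By \eqref{eq:W1}, \eqref{eq:W2} and (Mo) we get $f+6\eps\succsim_Ak\succsim_Ag-6\eps$.

Thus Assumption \ref{ass:main} holds in the restricted setting, with $J=K=\R$ and tolerance $6\eps$. Theorem \ref{thm:repr} gives an expected utility satisfying \eqref{eq:close} and \eqref{eq:close2}, with $42\eps$ in place of $7\eps$, whenever one of the two acts is constant on the event.

\medskip
(i) Let $g=\cmu{f}$ and $A\in\Gcal$. Let $h\leq g$ be simple and $\Gcal$-measurable, and partition $A$ along the level sets of $h$. Each block $B$ belongs to $\Gcal$, so $U_B(f)=U_B(g)\geq U_B(h)$. Hence $f+42\eps\succsim_Bh-42\eps$, and \eqref{eq:W1} gives $f+44\eps\succsim_Ah-44\eps$. Letting $h\to g$ uniformly yields one of the two required relations. The other follows from \eqref{eq:W2} with $h\geq g$.

\medskip
(ii) Put $g^+=\cmu{f+43\eps}$. If the upper bound fails, then the event $B=\{g\geq c>g^++43\eps\}\in\Gcal$ is non-null for some rational $c$. We have $f+\eps\succsim_Bg-\eps\succsim_Bc-\eps$, and therefore
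\[U_B(f+43\eps)\geq U_B(c-43\eps)>U_B(g^+)=U_B(f+43\eps),\]
a contradiction. The lower bound is symmetric. \qed

\appendix
\section{Appendix}

\subsection{On the Borsuk--Ulam Theorem}\label{app:BU}

For a finite abelian group $\Gamma$, the join $\Gamma^{*(N+1)}$ is the simplicial complex of formal sums $t_0\gamma_0\oplus\dots\oplus t_N\gamma_N$ with $\gamma_k\in\Gamma$, $t_k\geq0$ and $\sum_kt_k=1$, where $\gamma_k$ is disregarded if $t_k=0$. An element $\delta\in\Gamma$ acts by adding $\delta$ to every $\gamma_k$.

The following result of \"Ozaydin \cite{Oz87} and Volovikov \cite{Vo96} underlies the topological Tverberg Theorem for prime powers. A complete proof is given in \cite[Section 3]{BZ17}.

\begin{theorem}\label{thm:BU}
Let $p$ be prime, $\Gamma=(\Z_p)^k$, $d\geq2$ and $N=d(|\Gamma|-1)$. Let $\Psi:\Gamma^{*(N+1)}\to(\R^d)^\Gamma$ be continuous, with $\Psi(s+\delta)_\gamma=\Psi(s)_{\gamma-\delta}$ for all $s,\gamma,\delta$. Then there is a point $s$ at which all the components $\Psi(s)_\gamma$ coincide.
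\end{theorem}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:farkas}
Let $\ell_1,\dots,\ell_R$ be linear forms with integer coefficients in two groups of variables, $c$ (possibly empty) and $w$. Suppose that no $(c,w)$ with $w\geq0$ and $\sum_jw_j=1$ makes all the forms nonnegative. Then some combination $\sum_rN_r\ell_r$ with integers $N_r\geq0$ does not involve $c$ and has every coefficient of $w$ at most $-1$.
\end{lemma}

\begin{proof}
By homogeneity, the system $\ell_r\geq0$, $w\geq0$, $\sum_jw_j\geq1$ has no solution. Farkas' Lemma over the rationals gives $y_r\geq0$, $\mu_j\geq0$ and $t>0$ with $\sum_ry_r\ell_r+\sum_j(\mu_j+t)w_j\equiv0$. Now clear denominators.
\end{proof}

The next lemma is close in spirit to the sequencing problem of Gilmore and Gomory \cite{GG64}.

\begin{lemma}\label{lem:euler}
Let $H$ be finite and let $\alpha_l,\beta_l\in\{z_0<\dots<z_M\}$ for $l\in H$, where $M\geq1$. Suppose that
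\[d_k:=|\{l\mid\beta_l>z_k\}|-|\{l\mid\alpha_l>z_k\}|>0\qquad\text{for }0\leq k<M .\]
Then there is a permutation $l\mapsto l^+$ of $H$, consisting of a single cycle, such that $\alpha_l\leq\beta_{l^+}$ for all $l$.
\end{lemma}

\begin{proof}
Form a directed multigraph on the grid, with one arc $\beta_l\to\alpha_l$ for each $l\in H$, and $d_k$ auxiliary arcs $z_k\to z_{k+1}$ for each $k$. As many arcs enter $\{z_0,\dots,z_k\}$ as leave it, for every $k$. So the in-degree of each vertex equals its out-degree. The graph is connected because all $d_k$ are positive, and therefore it has an Euler circuit.

Order $H$ cyclically as its arcs appear on this circuit. Between the arc of $l$ and the arc of $l^+$ the circuit uses only auxiliary arcs. These go upwards, so $\alpha_l\leq\beta_{l^+}$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $V$ be a scale on $\R$ such that each $A\mapsto V_A(x)$ is a signed measure, absolutely continuous with respect to $\PW$. Then there is a jointly measurable $v$, nondecreasing in $x$, with
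\[V_A(x)\leq\int_Av(\cdot,x)\,d\PW\leq V_A(x')\qquad\text{for all }A\text{ and all }x<x' .\]
\end{lemma}

\begin{proof}
Choose Radon--Nikodym derivatives $v_r$ of $A\mapsto V_A(r)$ for rational $r$. After a change on one null event, they are nondecreasing in $r$ at every $\omega$. Put $v(\omega,x)=\inf_{r>x}v_r(\omega)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:RM}}\label{app:RM}

Given a continuous monetary family, put $T_A(f)=-\PW(A)\rho_A(f)$ for non-null $A$, and $T_A=0$ otherwise. This is a conditional system. Continuity at null events holds because $|\rho_A(f)|\leq\|f\|_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:entropic}]
Let $A$ be non-null and let $f\succsim_{A_i}g$ on the blocks of a partition of $A$. Let $\Gcal$ be generated by the blocks. Taking $\Hcal=\sigma(A)$, we get
\[\rho_A(f)\leq\rho_A(-\rho_\Gcal(f))+\eps\leq\rho_A(-\rho_\Gcal(g))+\eps\leq\rho_A(g)+2\eps ,\]
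that is, $f+\eps\succsim_Ag-\eps$. So Assumption \ref{ass:main} holds in the full setting with $J=K=\R$. Let $\Vcal$ be the set given by Lemmas \ref{lem:limit} and \ref{lem:applies} for $x_0=0$ and $y_0=8\eps+1$.

\medskip
For $s\in\R$ put $(\tau_sV)_A(x)=V_A(x+s)-V_A(s)$, so that $\tau_s\tau_t=\tau_{s+t}$. By cash additivity, adding $s$ to both acts of a comparison gives another comparison. Hence, for $V\in\Vcal$, the centred scale $\tau_sV$ satisfies all the constraints. Moreover $(\tau_sV)_\Omega[0,y_0]=V_\Omega[s,s+y_0]>0$ by Lemma \ref{lem:limit}(ii).

Thus $V\mapsto\tau_1V/V_\Omega[1,1+y_0]$ maps $\Vcal$ continuously into itself. The Schauder--Tychonoff Theorem gives $V\in\Vcal$ and $\beta\in\R$ with $\tau_1V=e^\beta V$. The function $s\mapsto e^{-\beta s}\tau_sV$ then has period $1$. Its pointwise integral over $[0,1]$ is a centred scale satisfying all the constraints, and a positive multiple $W$ of it belongs to $\Vcal$. By periodicity $\tau_tW=e^{\beta t}W$ for all $t$, that is,
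\[W_A(x+t)=W_A(t)+e^{\beta t}W_A(x).\]
By Lemma \ref{lem:limit}, $\QW(A)=W_A(y_0)$ is a probability equivalent to $\PW$. If $\beta\neq0$, exchanging $x$ and $t$ and taking $t=y_0$ gives
\[W_A(x)=\QW(A)\,\frac{e^{\beta x}-1}{e^{\beta y_0}-1}.\]
If $\beta=0$, then $W_A$ is additive and monotone, so $W_A(x)=\QW(A)x/y_0$. Put $\gamma=-\beta$. In both cases, for simple $X$ and non-null $A$, the difference $W_A(X)-W_A(c)$ has the sign of $-c-e^{\gamma,\QW}_A(X)$.

\medskip
If $-c>\rho_A(X)+4\eps$, then $(A,X,c)$ is a comparison, so $e^{\gamma,\QW}_A(X)\leq-c$. If $-c<\rho_A(X)-4\eps$, then $(A,c,X)$ is a comparison, so $e^{\gamma,\QW}_A(X)\geq-c$. This proves the bound for simple $X$. It extends to $L^\infty$ because both functionals are $1$-Lipschitz.

Let $\rho_\Omega$ be law invariant and let $X$ be simple. By Lyapunov's convexity theorem there is $X'$ whose law, under both $\PW$ and $\QW$, is the $\PW$-law of $X$. Then $\rho_\Omega(X)=\rho_\Omega(X')$ and $e^{\gamma,\QW}_\Omega(X')=e^{\gamma,\PW}_\Omega(X)$, which gives the second bound.

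For the converse, an entropic family is exactly time consistent and $1$-Lipschitz. Replacing it by $\rho$ costs $\eta$ in each of its three occurrences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shortfall}]
Put $m_A=-\rho_A$. Apply weak $\eps$-time consistency to $(f-c)\ind_A$, with $c$ constant and $\Hcal=\sigma(A)$. For every partition of a non-null $A$ this gives
\begin{equation}\label{eq:between}
\min_Bm_B(f)-\eps\leq m_A(f)\leq\max_Bm_B(f)+\eps ,
\end{equation}
where $B$ runs over the non-null blocks.

For simple $f$ and non-null $A$, call $(A,f)$ \textit{good} if $m_A(f)>2\eps$, and \textit{bad} if $m_A(f)<-2\eps$. Let $J=\R$, and let $\Ccal$ consist of the constraints $V_A(f)\geq0$ for good pairs and $V_A(f)\leq0$ for bad pairs.

Every $[x,y]$ with $x<-2\eps$ and $y>2\eps$ is decisive. Indeed, for large $n$ the pair $(A\cup D_n,\,y\ind_A+a\ind_{A^c})$ is good and the pair $(A\cup D_n,\,x\ind_A+b\ind_{A^c})$ is bad, and the sum of their constraints is \eqref{eq:K}. We take $y_0=-x_0=2\eps+1$.

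\medskip
\textit{Step 1: finite subfamilies.} Fix finitely many pairs with values in an interval $[a,b]\supseteq[x_0,y_0]$. Choose $E_i$, $\omega_i$ and a grid $(z_k)$ containing $x_0,y_0$ as in Proposition \ref{prop:finite}. Add the good pairs $(E_i,y_0)$ and the bad pairs $(E_i,x_0)$. We look for a scale
\[V_A(x)=\sum_i\ind_A(\omega_i)\Big(c_i+\sum_kw_{ik}\ind_{\{x>z_k\}}\Big),\qquad w_{ik}\geq0,\quad\sum_{i,k}w_{ik}=1,\]
which satisfies all these constraints. The added pairs make such a scale centred.

Suppose there is none. Lemma \ref{lem:farkas} gives finite lists $\Lambda^+$ of good pairs and $\Lambda^-$ of bad pairs $(A_l,f_l)$, with repetitions, having the following property. For each $i$, the sets $\Lambda^\pm_i=\{l\in\Lambda^\pm\mid E_i\subseteq A_l\}$ have the same cardinality, and for all $k$
\[|\{l\in\Lambda_i^+\mid f_l(\omega_i)>z_k\}|<|\{l\in\Lambda_i^-\mid f_l(\omega_i)>z_k\}| .\]
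Sorting both sets by value, we match each element of $\Lambda^+_i$ with an element of $\Lambda^-_i$ whose value at $\omega_i$ is at least as large. Choose a prime $p$ with $p^2\geq|\Lambda^+|$, and injections $\lambda^\pm_i:\Lambda_i^\pm\to\Gamma$ which give matched elements the same label.

Use Notation \ref{not:copies} for $\Lambda^+$ and for $\Lambda^-$ separately. For every $\xi$, the two families of events $B_l(\xi)$ have the same union $D$. The acts $F$ and $G$, obtained by pasting the $f_l$ over $\Lambda^+$ and over $\Lambda^-$, satisfy $F\leq G$ on $D$. Choose $\xi$ by Lemma \ref{lem:sym}, applied to the functions
\[T_{B_l(\xi)}(f_l-\eps),\ \ l\in\Lambda^+,\qquad T_{B_l(\xi)}(f_l+\eps),\ \ l\in\Lambda^- .\]
Let $l\in\Lambda^+$. If the corresponding value were at most $0$, we would have $m_B(f_l)\leq\eps$ for all non-null $B=B_l(\xi+\gamma)$. Then \eqref{eq:between} would give $m_{A_l}(f_l)\leq2\eps$, which is false. So $B_l(\xi)$ is non-null and $m_{B_l(\xi)}(f_l)>\eps$. By \eqref{eq:between}, $m_D(F)>0$. Symmetrically $m_D(G)<0$, which contradicts $F\leq G$ on $D$.

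\medskip
\textit{Step 2: the shortfall family.} By Step 1, Lemma \ref{lem:limit} applies. Take $V\in\Vcal$. We show that its constraints hold strictly. If $(A,f)$ is bad, then $A\cap\{f=x\}$ is non-null for some $x<-2\eps$. Raise $f$ to $y_0$ on a non-null subset $D$ of this event, so small that the pair remains bad. Then $V_A(f)\leq-V_D[x,y_0]<0$ by Lemma \ref{lem:limit}(ii). Symmetrically, $V_A(f)>0$ for good pairs.

Let $\psi$ be the density of $V$ with respect to $\PW$, given by Lemma \ref{lem:density}. Let $X\in L^\infty$.
\begin{itemize}
\item If $c>\rho_A(X)+2\eps$, there is a good pair $(A,f)$ with $f\leq X+c$. Hence $\E_\PW[\psi(\cdot,X+c)\ind_A]\geq V_A(f)>0$.
\item If $c<\rho_A(X)-2\eps$, there are $\kappa>0$ and a bad pair $(A,f)$ with $f-\kappa\geq X+c$. Hence $\E_\PW[\psi(\cdot,X+c)\ind_A]\leq V_A(f)<0$.
\end{itemize}
Taking $X=0$ shows that $\psi(\cdot,-R)<0<\psi(\cdot,R)$ a.s.\ for $R>2\eps$. The two implications give $|\rho_A(X)-s_A^\psi(X)|\leq2\eps$.

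For the converse, additivity of the integral gives $\min_Bs^\psi_B\leq s^\psi_A\leq\max_Bs^\psi_B$ over the non-null blocks of any partition of $A$. Replacing $s^\psi$ by $\rho$ costs $\eta$ on each side of either inequality.
\end{proof}

\subsection{Two counterexamples}\label{app:examples}

\begin{example}[Atoms]\label{ex:atoms}
Let $\Omega=\{1,2,3\}$, $\Ncal=\{\emptyset\}$ and $\eps>0$. The system $T_A(f)=T(f\ind_A)$ with
\[T(x_1,x_2,x_3)=x_1+x_2+\min\{x_1,x_2\}+\frac\eps\pi\arctan x_3\]
satisfies ($\eps$-ST) on $\R$. Yet no expected utility satisfies \eqref{eq:close} on $\R$, with any finite $\eta$ in place of $7\eps$.
\end{example}

\begin{proof}
We check the condition of Remark \ref{rem:QL}. It holds with zero tolerance unless $A$ is $\{1,3\}$ or $\{2,3\}$, and by symmetry it suffices to consider $A=\{1,3\}$. The last term of $T$ varies by less than $\eps$, and the rest has slope at least $1$ in $x_1$. So the premise gives $f(1)>g(1)-\eps$. Then $f(1)+\eps$ exceeds $g(1)-\eps$ by more than $\eps$, which gives the conclusion.

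Now consider
\[\begin{array}{lll}
f^1=(3,4,0),&f^2=(0,18,0),&f^3=(9,9,0),\\
g^1=(0,9,0),&g^2=(9,4,0),&g^3=(3,18,0).
\end{array}\]
The values of $T$ are $10,18,27$ in the first row and $9,17,24$ in the second. So for large $R$ we have $Rf^j-\eta-1\succsim_\Omega Rg^j+\eta$ for $j=1,2,3$. Then \eqref{eq:close} with $\eta$ would give $U_\Omega(Rf^j)>U_\Omega(Rg^j)$ for all $j$. But in each state the two rows contain the same three outcomes, so the sums over $j$ are equal.
\end{proof}

\begin{example}[Two blocks]
On an atomless probability space, fix an event $C$ with $\PW(C)=\frac12$ and put
\[T_A(f)=\|e^f\ind_{A\cap C}\|_{L^1}+\|e^f\ind_{A\setminus C}\|_{L^2}.\]
This conditional system satisfies the implication in ($\eps$-ST) for all partitions into two blocks, with $\eps=\frac12\log2$. Yet no expected utility satisfies \eqref{eq:close} on $\R$, with any finite $\eta$ in place of $7\eps$.
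\end{example}

\begin{proof}
If $f\succsim_{A_i}g$ for $i=1,2$, then $T_A(g)\leq T_{A_1}(g)+T_{A_2}(g)\leq2T_A(f)$. Since $T_A(f+c)=e^cT_A(f)$, this proves the first claim.

Now partition $\Omega$ into $n$ blocks $A_i$, each meeting both $C$ and $C^c$ in probability $1/(2n)$. Define $f$ and $g$ by
\[e^f=\ind_C+2\sqrt{2n}\,\ind_{C^c},\qquad e^g=2n\ind_C+\ind_{C^c}.\]
Then $T_{A_i}(f)\geq2\geq T_{A_i}(g)$ for all $i$, while $T_\Omega(f)=\frac12+2\sqrt n$ and $T_\Omega(g)\geq n$. Letting $n\to\infty$, we see that ($2\eta$-ST) fails on $\R$ for every $\eta$. The converse part of Theorem \ref{thm:main} gives the second claim.
\end{proof}

\end{document}
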